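\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sbits}{\{\pm1\}}

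\title{Quantum Random Access Codes Save One Bit at High Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum random access code stores $n$ bits in $n-k$ qubits so that any one bit can be recovered with probability $p$ on average. The optimal $p$ was recently found for $k=1$ and $k=2$. We show that for every $2\le k\le \log(n+1)$ it is
\[
p = 1-\frac{1-2^{1-k}}{n}+O(n^{-2}).
\]
Up to the error term, this is what the best classical code achieves with one more bit. Our bound proves the conjectured inequality $p\le \frac12+\frac12\sqrt{1-k/n}$ for $k=3$, the last value of $k$ for which it can hold at all lengths.

More generally, we prove a lower bound on the error throughout the regime $p=1-O(1/n)$. Together with a new family of codes, it determines $n(1-p)$ up to $o(1)$ for all $k=O(\log n)$, except possibly when $k=r\log n+O(1)$ for an integer $r\ge2$. The proof applies the pretty good measurement to the inputs of one parity, and then analyzes Delsarte's inequalities in a Hermite limit.
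\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

This paper is about how much is gained by storing a string in qubits instead of bits, when only one coordinate will ever be read. We start from the setting of Ambainis, Nayak, Ta-Shma and Vazirani \cite{ANTV02}. Alice holds a uniformly random $x\in\sbits^n$ and sends Bob a state on $m<n$ qubits. Bob receives a uniformly random $i\in[n]$, makes a measurement that depends on $i$, and tries to output $x_i$. Their strategy is a \emph{quantum random access code} (QRAC), and we write $p$ for its success probability. The basic limitation is due to Nayak. Here $H$ is the binary entropy, and all logarithms are base $2$.

\begin{theorem}[\cite{Nay99}]
Every QRAC with $p\ge 1/2$ has $m\ge (1-H(p))\,n$.
\end{theorem}

Classical codes meet this bound up to $O(\log n)$ bits \cite{ANTV02}. So any quantum advantage is hidden in a term that the entropy bound does not resolve. Small examples show that the advantage is real: one qubit stores three bits with $p=\frac12+\frac1{2\sqrt3}\approx0.79$, while one bit gives $p=0.75$.

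\paragraph{High rate.}
The entropy bound says least when few qubits are saved. Write $m=n-k$, and measure a code by $n(1-p)$, its \emph{expected number of errors}. For fixed $k$, Nayak's theorem only gives about $k/\log n$ errors, which tends to zero.

A much stronger inequality was proposed by Man\v{c}inska and Storgaard \cite{MS22}, who asked whether every QRAC satisfies the \emph{square-root bound}
\begin{equation}\label{eq:sqrt}
p\le \frac12+\frac12\sqrt{\frac mn}\,.
\end{equation}
For fixed $k$ this predicts $k/4+O(1/n)$ errors. Codes attaining \eqref{eq:sqrt} are known for $k=1$ \cite{Suz26a,KSY26} and $k=2$ \cite{ARTT26}, and Tan and Jafar \cite{TJ26} proved that they are optimal. On the other hand, Liu \cite{Liu26} observed that classical codes violate \eqref{eq:sqrt} when $m/n$ is a constant in $(0,1)$ and $n$ is large. This leaves the following problem.

\begin{question}\label{q:main}
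What is the optimal success probability of a QRAC that stores $n$ bits in $n-k$ qubits, for $k\ge3$? For which $k$ does the square-root bound hold?
\end{question}

\subsection{Results}

Let $Q(n,D)$ be the least expected number of errors of a QRAC for $n$ bits whose states have dimension $D$. Let $R(n,D)$ be the same quantity for classical codes with $D$ possible messages. If $2^k\le n+1$, then $R(n,2^{n-k})=1-2^{-k}$. Indeed, at most a $2^{-k}$ fraction of the inputs can be decoded without error, and a Hamming code makes one error on each of the others. We find the quantum counterpart of this formula.

\begin{theorem}[Few Saved Qubits]\label{thm:few}
For all $1\le k\le n$, every QRAC storing $n$ bits in $n-k$ qubits satisfies
\begin{equation}\label{eq:new}
p\le \frac12+\frac12\sqrt{1-\frac4n\bigl(1-2^{1-k}\bigr)}\,.
\end{equation}
Furthermore, for $2\le k\le\log(n+1)$,
\[
Q(n,2^{n-k}) = 1-2^{1-k}+O(1/n),
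\]
where the implied constant is absolute.
\end{theorem}

Thus $n-k$ qubits are worth $n-k+1$ classical bits, up to $O(1/n)$ errors. For $k=2$ and $k=3$, the right-hand sides of \eqref{eq:new} and \eqref{eq:sqrt} coincide. This answers the second part of Question~\ref{q:main}.

\begin{corollary}\label{cor:sqrt}
The square-root bound holds for $m=n-3$ and every $n$, and it is attained whenever $3$ divides $n$. For each $k\ge4$ it fails for $m=n-k$ and every $n\ge 2^k-1$.
\end{corollary}

The last sentence only needs Hamming codes. The substance of the corollary is the case $k=3$.

Our main theorem covers any bounded number of errors. Suppose that $D\binom nr/2^n\to\alpha\in[0,1]$, so that $D$ Hamming balls of radius $r$ have total volume about $\alpha2^n$. The sphere-covering bound then says that $R(n,D)\ge r+1-\alpha-o(1)$. We show that for quantum codes the function $1-\alpha$ is replaced by
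\[
g(\alpha)=\max\Bigl\{1-2\alpha,\ \frac34-\alpha,\ \frac{1-\alpha}2\Bigr\}
=\begin{cases}
1-2\alpha, & 0\le\alpha\le\frac14,\\[2pt]
\frac34-\alpha, & \frac14\le\alpha\le\frac12,\\[2pt]
\frac{1-\alpha}{2}, & \frac12\le\alpha\le1.
\end{cases}
\]
As in the classical case, attaining the bound calls for dense sphere packings. Let $A(n,d)$ be the largest size of a binary code of length $n$ and minimum distance $d$, and put $\gamma_r(n)=A(n,2r+1)\binom nr/2^n$.

\begin{theorem}[The High-Rate Trade-off]\label{thm:main}
Fix an integer $r\ge0$ and $\alpha\in[0,1]$. Let $n\to\infty$ through any infinite set, and let $D=D(n)$ satisfy $D\binom nr/2^n\to\alpha$.
\begin{enumerate}
\item We have $Q(n,D)\ge r+g(\alpha)-o(1)$.
\item If $\alpha>0$ and $\liminf\gamma_r(n)\ge\min\{1,4\alpha\}$, then $Q(n,D)=r+g(\alpha)+o(1)$.
\item If $\alpha=0$ and $Dn^{r+1}/2^n\to\infty$, then $Q(n,D)=r+1-o(1)$.
\end{enumerate}
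\end{theorem}

The packing hypothesis in the second item holds for all $\alpha$ when $r=0$ or $r=1$. It holds for all $\alpha$ when $r=2$ and $n=4^j-1$. For every $r$ it holds when $\alpha\le 1/(2^{r+2}r!)$. See Fact~\ref{fact:packing}.

Since $g(\alpha)\ge1-2\alpha$, a quantum code with boundedly many errors never beats the sphere-covering bound for one extra bit by more than $o(1)$. For $\alpha\le1/4$ our codes attain that bound. The third item shows that the optimal number of errors is a staircase: if $k=(\kappa+o(1))\log n$ for a non-integer $\kappa>0$, then $Q(n,2^{n-k})\to\lceil\kappa\rceil$. Nayak's theorem gives only $\kappa$ here.

Altogether, Theorem~\ref{thm:main} determines $Q(n,2^{n-k})$ up to $o(1)$ for all $k=O(\log n)$ outside the windows $k=r\log n+O(1)$ with $r\ge2$.\footnote{For $r=1$, the rest of the window, where $n/2^k\ge1$ stays bounded, follows by monotonicity in $D$. There $Q\to1$, by item 1 with $(r,\alpha)=(0,0)$ and item 2 with $(r,\alpha)=(1,1)$.} Inside those windows we obtain the answer only under the packing hypothesis.

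Two remarks on the model are in order. First, our lower bounds on the error also apply to worst-case success, to codes with shared randomness, and to classical messages assisted by entanglement (Remark~\ref{rem:ea}). Second, our codes are analyzed on average, which is equivalent to worst-case success when the players share randomness \cite{ALMO08}. We do not determine the worst-case optimum without shared randomness for $k\ge4$.

\subsection{Techniques}

\subsubsection{From One Bit to the Whole String}

\paragraph{The pretty good measurement.}
Bob's $n$ measurements need not commute, so he cannot simply perform all of them. Lin and de Wolf \cite{LdW25} showed that a single measurement, the \emph{pretty good measurement} (PGM), does almost as well. If a code makes $e$ errors in expectation, then the PGM returns a string $Y$ whose expected Hamming distance from Alice's input $X$ is at most $2e$. Also, $\Pr(Y=X)\le2^{-k}$, because the message has only $n-k$ qubits.

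Tan and Jafar \cite{TJ26} added the observation that the distance is odd with probability at most $1/2$. Together these facts give $2e\ge\frac32-2^{1-k}$. This is tight for $k=1$ and $k=2$. For $k=3$ it gives $e\ge5/8$, short of the conjectured $3/4$, and it never gives more than $3/4$.

\paragraph{Revealing the parity.}
We tell the decoder the parity of $X$ \emph{before} the measurement is chosen. That is, we apply the PGM to the even inputs alone, and separately to the odd inputs alone. These are two new measurements, and in general neither is a conditioning of the old one.

The extra bit doubles the probability of guessing $X$, which can now be $2^{1-k}$. In return, every wrong guess is at distance at least $2$. The bound $2e$ on the expected distance holds for any set of inputs, so
\[
2e\ge 2\bigl(1-2^{1-k}\bigr).
\]
The minimum distance of the parity code exactly cancels the factor of two lost by the PGM, and the price is one bit. Our constructions show that this price cannot be avoided.

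\subsubsection{More Than One Error}

To force $r+1$ errors, one could restrict the input to a code of distance $2r+2$. This gives away too much: already for $r=1$, the extended Hamming code yields $2-4\alpha$ where the truth is $2-2\alpha$.

We keep the parity restriction and use positivity instead. The joint law of $(X,Y)$ is a positive semidefinite matrix, so the distance between $X$ and $Y$ obeys Delsarte's inequalities \cite{Del73}. Near the middle weight, these inequalities converge to the statement that a certain polynomial of degree $2r$ is nonnegative on $\R$. Its Gaussian mean records $\Pr(Y=X)$, and its leading coefficient records the probability of distance $2r$. Writing the polynomial as a squared modulus compares the two with the sharp constant. Each of the three lines in the definition of $g$ then follows from a one-line estimate.

\subsubsection{Constructions}

The known code for $k=1$ saves a qubit at a cost of $1/4$ of an error. Using it $k$ times costs $k/4$ errors, which is worse than a Hamming code once $k\ge4$. We instead use it at most twice, and only on some inputs. Alice splits her string as $(y,z)$, where $z$ is short. She rounds $y$ to a classical codeword, and that codeword decides whether $z$ is compressed by zero, one or two qubits. Compressing by two qubits lets her afford four times as many codewords, each of which is half as useful. This is where the factor $2$ in $1-2\alpha$ comes from.

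\subsection{Related Work}

\paragraph{Random access codes.}
QRACs were introduced in \cite{ANTV02}, and the model with shared randomness in \cite{ALMO08}. Man\v{c}inska and Storgaard \cite{MS22} proved \eqref{eq:sqrt} for $m\le2$, and Farkas, Miklin and Tavakoli \cite{FMT25} gave bounds for general alphabets and dimensions. These bounds are strongest when $m$ is small.

At high rate, the closest work to ours is that of Tan and Jafar \cite{TJ26}. The bound $r+\frac34-\alpha$ in Theorem~\ref{thm:main} extends their argument, which is the case $r=0$. They mention limited extensions in a longer manuscript, which we have not seen. Suzuki \cite{Suz26b} showed that the optimal code for $k=1$ is unique, and that optimal codes for $k=2$ are not.

\paragraph{The pretty good measurement.}
The PGM \cite{HW94} has at most twice the optimal error \cite{BK02}. We use the sharper binary form due to Renes \cite{Ren17}, which was brought to QRACs in \cite{LdW25,TJ26}. Lemma~\ref{lem:pgm} below consists of these known arguments, stated for an arbitrary set of inputs. Alrabiah and Guruswami \cite{AG26} combine the bit error of the PGM with the minimum distance of a code in order to bound the size of the code. We use the same mechanism in the other direction: the code is fixed, and the conclusion concerns the quantum encoding.

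\paragraph{Average distance of codes.}
For a classical random access code, the PGM returns a random input with the same message. So our problem is a quantum relative of finding the least average distance of a binary code of given size. Delsarte's inequalities have been applied to that problem in \cite{FWY01,Mou08}.

\section{Preliminaries}

For $z\in\sbits^n$, let $|z|$ be the number of coordinates equal to $-1$, and let $\chi_S(z)=\prod_{i\in S}z_i$. Products of strings are coordinatewise, so $|xy|$ is the Hamming distance between $x$ and $y$. The two \emph{parity classes} are the sets of $x$ with $|x|$ even and with $|x|$ odd. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{definition}
A QRAC for $n$ bits in dimension $D$ consists of density matrices $\rho_x$ on $\C^D$, for $x\in\sbits^n$, and Hermitian matrices $-I\preceq O_i\preceq I$, for $i\in[n]$. Bob's answer to query $i$ is a sign with expectation $\Tr(\rho_xO_i)$. For a nonempty set $\cX\subseteq\sbits^n$, put
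\[
\err(\cX)=\E_{x\sim\cX}\ \sum_{i=1}^n\frac{1-x_i\Tr(\rho_xO_i)}2 .
\]
We write $\err=\err(\sbits^n)=n(1-p)$. The \emph{bias} of the code is $2p-1=1-2\err/n$.
\end{definition}

The quantity $Q(n,D)$ is the minimum of $\err$, and it is nonincreasing in $D$. Shared randomness does not help, since we may fix its best value.

We need two standard facts about binary codes; see \cite{MWS77} for the Hamming and BCH codes.

\begin{fact}\label{fact:cover}
If $2^k\le\ell+1$, there is a set of $2^{\ell-k}$ strings in $\sbits^\ell$ within distance $1$ of every string. In particular, there is such a set of size at most $2^{\ell+1}/(\ell+1)$. For fixed $t\ge1$, there is a set of $O_t(2^\ell/\ell^t)$ strings within distance $t$ of every string.
\end{fact}

The first set is the Hamming code of length $2^k-1$, padded with free coordinates. The last is a product of $t$ such sets on blocks of nearly equal length.

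\begin{fact}\label{fact:packing}
We have $\gamma_0(n)=1$, and $\gamma_1(n)\to1$ as $n\to\infty$ \cite{KP88}. The punctured Preparata codes \cite{Pre68} give $A(4^j-1,5)\ge2^{4^j-4j}$ for $j\ge2$, so $\gamma_2(4^j-1)\to1$. Shortened BCH codes give $A(n,2r+1)\ge2^n/(2n)^r$, so $\liminf\gamma_r(n)\ge1/(2^rr!)$.
\end{fact}

The monic Hermite polynomials are defined by $\He_0=1$, $\He_1(y)=y$ and $\He_{d+1}(y)=y\He_d(y)-d\He_{d-1}(y)$. For a standard Gaussian $G$, the variables $\He_d(G)$ are orthogonal and $\E\He_d(G)^2=d!$.

\section{Proof of Main Theorem}

We prove Theorem~\ref{thm:main} from three lemmas, whose proofs occupy Sections~\ref{sec:pgm}, \ref{sec:delsarte} and~\ref{sec:codes}. Section~\ref{sec:few} then treats Theorem~\ref{thm:few} and its consequences.

The first lemma turns a QRAC into a guess for the whole input, given the promise that the input lies in a set $\cX$.

\begin{lemma}[Decoding on a subset]\label{lem:pgm}
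Consider a QRAC for $n$ bits in dimension $D$, and a nonempty set $\cX\subseteq\sbits^n$. There are random strings $X,Y\in\cX$ such that $Z=XY$ satisfies the following.
\begin{enumerate}
\item $\Pr(|Z|=0)\le D/|\cX|$.
\item $\E\chi_S(Z)\ge0$ for every $S\subseteq[n]$.
\item $\E|Z|\le2\err(\cX)\,\bigl(1-\err(\cX)/n\bigr)$.
\end{enumerate}
\end{lemma}

The second lemma is purely classical. It says that under the positivity condition above, a small probability of distance $0$ forces small probabilities of all short distances.

\begin{lemma}[Short distances are rare]\label{lem:delsarte}
Fix an integer $r\ge0$ and a real number $\beta\ge0$. For each $n$ in an infinite set, let $Z\in\sbits^n$ be a random string with $\E\chi_S(Z)\ge0$ for all $S\subseteq[n]$. Suppose that $\Pr(|Z|=0)\le(\beta+o(1))/\binom nr$. Then
\[
\Pr(|Z|<2r)=o(1)\qquad\text{and}\qquad\Pr(|Z|=2r)\le\beta+o(1).
\]
\end{lemma}

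The third lemma supplies the codes.

\begin{lemma}[Round, then compress]\label{lem:codes}
Let $n=\ell+s$ with $s\ge4$, let $r\ge0$, and put $V=\sum_{j\le r}\binom\ell j$. Let $\cC_0,\cC_1,\cC_2\subseteq\sbits^\ell$ be disjoint sets whose union has minimum distance at least $2r+1$, and put $\beta_j=|\cC_j|V/2^\ell$. Let $\cK\subseteq\sbits^\ell$ be within distance $r+1$ of every string. Then there is a QRAC for $n$ bits in dimension
\[
2^n\left(\frac{\beta_0+\beta_1/2+\beta_2/4}{V}+\frac{|\cK|}{2^\ell}\right)
\quad\text{with}\quad
\err\le r+1-\beta_0-\frac34\beta_1-\frac12\beta_2+\frac2s\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first item, take an optimal code for each $n$. We use Lemma~\ref{lem:pgm} in two ways.

\medskip\noindent\textbf{One parity class.}
Let $\cX$ be a parity class. Then $|Z|$ is even, so
\[
|Z|\ge 2r+2-2\cdot\mathbf 1[\,|Z|=2r\,]-(2r+2)\cdot\mathbf 1[\,|Z|<2r\,].
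\]
Also $\Pr(|Z|=0)\le2D/2^n$, so Lemma~\ref{lem:delsarte} applies with $\beta=2\alpha$. It follows that
\[
2\err(\cX)\ge\E|Z|\ge2r+2-4\alpha-o(1).
\]
Averaging over the two classes gives $\err\ge r+1-2\alpha-o(1)$.

\medskip\noindent\textbf{The whole cube.}
Let $\cX=\sbits^n$. Now Lemma~\ref{lem:delsarte} applies with $\beta=\alpha$. Moreover $\Pr(|Z|\text{ is odd})\le1/2$, because $\E\chi_{[n]}(Z)\ge0$. We have the pointwise inequalities
\begin{align*}
|Z|&\ge 2r+1-\mathbf 1[\,|Z|=2r\,]-(2r+1)\cdot\mathbf 1[\,|Z|<2r\,],\\
|Z|&\ge 2r+2-2\cdot\mathbf 1[\,|Z|=2r\,]-\mathbf 1[\,|Z|\text{ is odd}\,]-(2r+2)\cdot\mathbf 1[\,|Z|<2r\,].
\end{align*}
Taking expectations and using $\E|Z|\le2\err$, we get
\[
\err\ge r+\frac{1-\alpha}2-o(1)\qquad\text{and}\qquad\err\ge r+\frac34-\alpha-o(1).
\]
The three bounds together prove the first item.

\medskip\noindent\textbf{Matching codes.}
For the second item, put
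\[
(b_0,b_1,b_2)=\begin{cases}
(0,\ 0,\ 4\alpha), & 0<\alpha\le\frac14,\\[2pt]
(0,\ 4\alpha-1,\ 2-4\alpha), & \frac14\le\alpha\le\frac12,\\[2pt]
(2\alpha-1,\ 2-2\alpha,\ 0), & \frac12\le\alpha\le1.
\end{cases}
\]
In each case,
\[
b_0+b_1+b_2=\min\{1,4\alpha\},\qquad b_0+\frac{b_1}2+\frac{b_2}4=\alpha,\qquad b_0+\frac34b_1+\frac12b_2=1-g(\alpha).
\]
Let $s=\lfloor\sqrt n\rfloor$ and $\ell=n-s$, so that $V=(1+o(1))\binom nr$. Take a largest code of length $n$ and distance $2r+1$. Keep the words with the most popular last $s$ coordinates, and delete those coordinates. The result is a code $\cC\subseteq\sbits^\ell$ of distance at least $2r+1$ with
\[
|\cC|V/2^\ell\ge(1-o(1))\,\gamma_r(n)\ge b_0+b_1+b_2-o(1).
\]
Fix $\eta\in(0,1)$. For large $n$ we can choose disjoint sets $\cC_j\subseteq\cC$ of sizes $\lfloor(1-\eta)b_j2^\ell/V\rfloor$, so that $\beta_j\to(1-\eta)b_j$. By Fact~\ref{fact:cover} we can choose $\cK$ with $|\cK|/2^\ell=O(n^{-r-1})$. The code of Lemma~\ref{lem:codes} then has dimension
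\[
\bigl((1-\eta)\alpha+o(1)\bigr)\,2^n\Big/\binom nr ,
\]
which is at most $D$ for large $n$. It has $\err\le r+1-(1-\eta)(1-g(\alpha))+o(1)$. Letting $\eta\to0$ proves the second item.

For the third item, Fact~\ref{fact:cover} gives a set of $O(2^n/n^{r+1})$ strings within distance $r+1$ of every string. For large $n$ this set has at most $D$ elements. Alice sends the nearest one, so $Q(n,D)\le r+1$. The lower bound is the first item, as $g(0)=1$.
\end{proof}

\subsection{Codes That Save Few Qubits}\label{sec:few}

When $r=0$ we do not need Lemma~\ref{lem:delsarte}, and the argument gives a bound at every length.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $\delta=2^{-k}$. Let $\cX$ be a parity class, and put $b(\cX)=1-2\err(\cX)/n$. Since $|Z|$ is even, Lemma~\ref{lem:pgm} gives
\[
2(1-2\delta)\le2\,\Pr(|Z|\ne0)\le\E|Z|\le\frac n2\bigl(1-b(\cX)^2\bigr).
\]
So $b(\cX)^2\le1-\frac4n(1-2\delta)$ for both classes. The bias $2p-1$ is the average of the two numbers $b(\cX)$, which proves \eqref{eq:new}. The same chain gives $\err(\cX)\ge1-2\delta$, and hence $Q(n,2^{n-k})\ge1-2\delta$.

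Now suppose that $2\le k\le\log(n+1)$. If $\delta<8/n$, we use the classical code from Fact~\ref{fact:cover}. It makes $1-\delta\le1-2\delta+8/n$ errors.

Otherwise $n\ge32$, and we apply Lemma~\ref{lem:codes} with $r=0$, $\ell=\lceil n/2\rceil$ and $s=\lfloor n/2\rfloor$. By Fact~\ref{fact:cover} we may take $|\cK|\le4\cdot2^\ell/n$. Let $\cC_0$ and $\cC_1$ be empty, and let $\cC_2$ be any set of $\lfloor4(\delta-4/n)2^\ell\rfloor$ strings. Such a set exists because $\delta\le1/4$. The dimension is at most $\delta2^n$, and
\[
\err\le1-\frac{\beta_2}2+\frac2s\le1-2\delta+O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
For $k=3$ we have $4(1-2^{1-k})=3$, so \eqref{eq:new} is \eqref{eq:sqrt}. If $n=3s$, split the input into three blocks and use the code of Proposition~\ref{prop:clifford} on each. This saves three qubits and has bias $\sqrt{1-1/s}=\sqrt{1-3/n}$.

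For $k\ge4$, the bound \eqref{eq:sqrt} would give $\err\ge\frac n2(1-\sqrt{1-k/n})\ge k/4\ge1$. If $n\ge2^k-1$, the classical code from Fact~\ref{fact:cover} has $\err=1-2^{-k}<1$.
\end{proof}

The same argument can be read as a sharp inequality for signed sums of matrices. Write $t_+=\max\{t,0\}$.

\begin{corollary}
Let $A_1,\dots,A_n$ be Hermitian $D\times D$ matrices of operator norm at most $1$. Then
\[
\sum_{x\in\sbits^n}\Bigl(\lambda_{\max}\Bigl(\sum_{i\le n}x_iA_i\Bigr)-(n-2)\Bigr)_+\le4D,
\]
and the constant $4$ cannot be decreased.
\end{corollary}

\begin{proof}
Let $O_i=A_i$, and let $\rho_x$ be the projection onto a top eigenvector of $\sum_ix_iA_i$. Then the summand equals $2(1-\err(\{x\}))_+$. Within one parity class, let $\cX$ be the set of $x$ with $\err(\{x\})<1$. If $\cX$ is nonempty, Lemma~\ref{lem:pgm} gives $\err(\cX)\ge1-D/|\cX|$. So each class contributes at most $2D$.

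For sharpness, take the observables of a code with $D=2^{n-2}$ and $\err=\frac12+O(1/n)$. The sum is then at least $2^n\cdot2(1-\err)=(4-O(1/n))D$.
\end{proof}

\section{Decoding on a Subset of Inputs}\label{sec:pgm}

\begin{proof}[Proof of Lemma~\ref{lem:pgm}]
Let $X$ be uniform on $\cX$, and let $\sigma=\E\rho_X$. Every $\rho_x$ with $x\in\cX$ is supported on the support of $\sigma$. We compress the $O_i$ to this support, which preserves $-I\preceq O_i\preceq I$ and does not change $\err(\cX)$. So we may assume that $\sigma$ is invertible. The matrices
\[
M_y=\frac1{|\cX|}\,\sigma^{-1/2}\rho_y\,\sigma^{-1/2},\qquad y\in\cX,
\]
are positive semidefinite and sum to $I$. Let $Y$ be the outcome of this measurement on $\rho_X$.

Since $\rho_x\preceq I$, we have
\[
\Pr(Y=X)=\frac1{|\cX|}\sum_{x\in\cX}\Tr(\rho_xM_x)\le\frac1{|\cX|}\sum_{x\in\cX}\Tr M_x\le\frac D{|\cX|}\,.
\]
This is the first item.

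For a real function $f$ on $\cX$, put $\Delta_f=\E f(X)\rho_X$. Then
\begin{equation}\label{eq:gram}
\E f(X)f(Y)=\Tr\bigl(\Delta_f\,\sigma^{-1/2}\Delta_f\,\sigma^{-1/2}\bigr)=\bigl\|\sigma^{-1/4}\Delta_f\,\sigma^{-1/4}\bigr\|_F^2 .
\end{equation}
Taking $f=\chi_S$ proves the second item.

For the third item, take $f(x)=x_i$, and let $b_i=\Tr(\Delta_fO_i)$. By the Cauchy--Schwarz inequality and \eqref{eq:gram},
\[
b_i^2\le\bigl\|\sigma^{-1/4}\Delta_f\,\sigma^{-1/4}\bigr\|_F^2\,\bigl\|\sigma^{1/4}O_i\,\sigma^{1/4}\bigr\|_F^2
=\E[X_iY_i]\cdot\Tr\bigl(\sigma^{1/2}O_i\,\sigma^{1/2}O_i\bigr).
\]
A second application of Cauchy--Schwarz bounds the last trace by $\|\sigma^{1/2}O_i\|_F^2=\Tr(\sigma O_i^2)\le1$. Hence $\E X_iY_i\ge b_i^2$. The average of the $b_i$ is $b=1-2\err(\cX)/n$, so
\[
\E|Z|=\sum_{i=1}^n\frac{1-\E X_iY_i}2\le\frac n2(1-b^2)=2\err(\cX)\Bigl(1-\frac{\err(\cX)}n\Bigr).\qedhere
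\]
\end{proof}

\begin{remark}\label{rem:ea}
The dimension is used only in the first item. There it is enough to have a matrix $\Lambda$ of trace at most $D$ with $\rho_x\preceq\Lambda$ for all $x$. Suppose that the players share a finite-dimensional entangled state and that Alice sends one of $D$ classical messages. Bob then holds $\rho_x=\sum_a|a\rangle\langle a|\otimes\tau_{x,a}$, where $\tau_{x,a}\succeq0$ and $\tau=\sum_a\tau_{x,a}$ does not depend on $x$. We may take $\Lambda=I_D\otimes\tau$. So \eqref{eq:new} and the lower bound in Theorem~\ref{thm:main} hold for such codes as well.
\end{remark}

\section{Delsarte's Inequalities in the Hermite Limit}\label{sec:delsarte}

Lemma~\ref{lem:delsarte} follows from two propositions. The first describes the Krawtchouk polynomials near the middle weight, and the second is the extremal problem that they lead to.

For $0\le d,w\le n$, define $\kappa_d(w)$ as the average of $\chi_S(z)$ over all sets $S$ of size $w$, where $z$ is any string with $|z|=d$. Equivalently, $\kappa_d(w)=\E\xi_1\cdots\xi_d$, where $\xi$ is uniform among the strings with $|\xi|=w$.

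\begin{proposition}\label{prop:kraw}
Fix $y\in\R$, and let $w_n$ be an integer nearest to $(n-y\sqrt n)/2$. For each fixed $d$, we have $n^{d/2}\kappa_d(w_n)\to\He_d(y)$. Moreover, there is a constant $C_y$ such that for large $n$ and all $0\le d\le n$,
\[
|\kappa_d(w_n)|\le C_y\,n^{1/4}\binom nd^{-1/2}.
\]
\end{proposition}

\begin{proof}
Multiply $\xi_1\cdots\xi_d$ by $\sum_i\xi_i=n-2w$ and take expectations. This gives
\[
(n-2w)\,\kappa_d(w)=d\,\kappa_{d-1}(w)+(n-d)\,\kappa_{d+1}(w).
\]
Put $h_d=n^{d/2}\kappa_d(w_n)$ and $y_n=(n-2w_n)/\sqrt n$. Then $h_0=1$, $h_1=y_n$ and
\[
(1-d/n)\,h_{d+1}=y_nh_d-d\,h_{d-1}.
\]
Since $y_n\to y$, the first claim follows by induction on $d$.

The function $z\mapsto\kappa_{|z|}(w)$ is an average of $\binom nw$ orthonormal characters. Therefore
\[
\sum_{d=0}^n\binom nd\kappa_d(w)^2=2^n\Big/\binom nw .
\]
For $w=w_n$ the right-hand side is $O_y(\sqrt n)$ by Stirling's formula. This proves the second claim.
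\end{proof}

\begin{proposition}\label{prop:poly}
Suppose that $F=\sum_{d=0}^{2r}c_d\He_d$ is nonnegative on $\R$. Then $c_0\ge r!\,c_{2r}$. Also $c_0>0$, unless $F=0$.
\end{proposition}

\begin{proof}
We have $c_0=\E F(G)$, which proves the second claim. It also proves the first when $c_{2r}\le0$.

Suppose that $c_{2r}>0$. The real roots of $F$ have even multiplicity, and the other roots come in conjugate pairs. So $F=|B|^2$ on $\R$, where $B$ is a complex polynomial of degree $r$ with leading coefficient $\sqrt{c_{2r}}$. Writing $B=\sum_{j\le r}u_j\He_j$, we obtain
\[
c_0=\sum_{j\le r}j!\,|u_j|^2\ge r!\,c_{2r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delsarte}]
For $r=0$ the conclusion is the hypothesis, so let $r\ge1$. Put $P_d=\Pr(|Z|=d)$ and $\theta=1-n^{-1/2}$. The function
\[
\theta^{|z|}=\prod_{i=1}^n\Bigl(\frac{1+\theta}2+\frac{1-\theta}2z_i\Bigr)
\]
is a nonnegative combination of characters. So is $\kappa_{|z|}(w)$, and hence so is their product. Therefore
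\begin{equation}\label{eq:delsarte}
\sum_{d=0}^nP_d\,\theta^d\kappa_d(w)\ge0\qquad\text{for all }0\le w\le n.
\end{equation}

Fix $y\in\R$, and take $w=w_n$ as in Proposition~\ref{prop:kraw}. We first discard the terms with $d>2r$. If $2r+1\le d\le n-2r-1$, then $\binom nd\ge\binom n{2r+1}$, so $|\kappa_d(w_n)|=O(n^{-r-1/4})$. If $d\ge n-2r$, then $|\kappa_d(w_n)|\le1$ and $\theta^d\le e^{-(n-2r)/\sqrt n}$. As the $P_d$ sum to $1$, all these terms together contribute $O(n^{-r-1/4})$.

For $d\le2r$, put $a_d=n^{r-d/2}P_d\ge0$. Multiplying \eqref{eq:delsarte} by $n^r$ and using Proposition~\ref{prop:kraw}, we get
\begin{equation}\label{eq:limit}
\sum_{d=0}^{2r}a_d\bigl(\He_d(y)+o(1)\bigr)\ge-O(n^{-1/4})\qquad\text{for each fixed }y\in\R.
\end{equation}
By hypothesis, $a_0\le r!\,\beta+o(1)$.

We claim that $M_n=\max_{d\le2r}a_d$ is bounded. If not, pass to a subsequence on which $M_n\to\infty$ and $a_d/M_n\to c_d$ for every $d\le2r$. Then $c_0=0$ and $\max_dc_d=1$. Dividing \eqref{eq:limit} by $M_n$ shows that $\sum_dc_d\He_d$ is nonnegative on $\R$. This contradicts Proposition~\ref{prop:poly}.

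It follows that $P_d=a_dn^{d/2-r}=O(n^{-1/2})$ for $d<2r$, which is the first conclusion. For the second, let $(c_d)$ be any limit point of $(a_d)$. By \eqref{eq:limit}, the polynomial $\sum_dc_d\He_d$ is nonnegative, so $c_{2r}\le c_0/r!\le\beta$ by Proposition~\ref{prop:poly}. Since $P_{2r}=a_{2r}$, we conclude that $\limsup P_{2r}\le\beta$.
\end{proof}

\section{Round, Then Compress}\label{sec:codes}

The only quantum ingredient in our codes is the following known construction. Appendix~\ref{app:clifford} recalls its proof.

\begin{proposition}[\cite{Suz26a,KSY26}]\label{prop:clifford}
For every $s\ge1$, there is a QRAC for $s$ bits in dimension $2^{s-1}$ with bias $\sqrt{1-1/s}$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:codes}]
The code of Proposition~\ref{prop:clifford} has
\[
\err=\frac s2\Bigl(1-\sqrt{1-1/s}\Bigr)=\frac1{2\bigl(1+\sqrt{1-1/s}\bigr)}\le\frac14+\frac1{4s}\,.
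\]
We can use it on no block, on one block of length $s$, or on two blocks of lengths $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. So for each $j\in\{0,1,2\}$ there is a QRAC $\mathcal Q_j$ for $s$ bits in dimension $2^{s-j}$ with at most $j/4+2/s$ expected errors. The code $\mathcal Q_0$ sends its input unchanged and makes no errors.

The message space is the direct sum
\[
\Bigl(\bigoplus_{j=0}^2\ \bigoplus_{c\in\cC_j}\C^{2^{s-j}}\Bigr)\oplus\Bigl(\bigoplus_{c\in\cK}\C^{2^s}\Bigr),
\]
which has the stated dimension. Alice writes her input as $(y,z)\in\sbits^\ell\times\sbits^s$, and there are two cases.
\begin{itemize}
\item If $y$ is within distance $r$ of some $c\in\cC_j$, she encodes $z$ with $\mathcal Q_j$ in the summand of $c$. There is at most one such $c$.
\item Otherwise, she picks $c\in\cK$ within distance $r+1$ of $y$, and encodes $z$ with $\mathcal Q_0$ in the summand of $c$.
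\end{itemize}
Bob first measures which summand he has received. This reveals $c$ and the inner code, and does not disturb the state. He answers queries about $y$ from $c$, and queries about $z$ with the decoder of the inner code.

The balls of radius $r$ around $\cC_j$ contain exactly a $\beta_j$ fraction of the strings $y$. For each such $y$, the number of errors averaged over $z$ is at most $r+j/4+2/s$. For every remaining $y$ it is at most $r+1$. Therefore
\[
\err\le r+1-\sum_{j=0}^2\beta_j\Bigl(1-\frac j4\Bigr)+\frac2s\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{ALMO08}

\bibitem[AG26]{AG26} O.~Alrabiah and V.~Guruswami. Binary code rate bounds via classical--quantum channels. arXiv:2608.09347, 2026.

\bibitem[ALMO08]{ALMO08} A.~Ambainis, D.~Leung, L.~Man\v{c}inska and M.~Ozols. Quantum random access codes with shared randomness. arXiv:0810.2937, 2008.

\bibitem[ANTV02]{ANTV02} A.~Ambainis, A.~Nayak, A.~Ta-Shma and U.~Vazirani. Dense quantum coding and quantum finite automata. \emph{J. ACM} 49(4), 2002.

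\bibitem[ARTT26]{ARTT26} Akibue, Raymond, Tamaki and Teramoto. Preprint, 2026. Cited as reported in \cite{TJ26,Suz26b}.

\bibitem[BK02]{BK02} H.~Barnum and E.~Knill. Reversing quantum dynamics with near-optimal quantum and classical fidelity. \emph{J. Math. Phys.} 43, 2002.

\bibitem[Del73]{Del73} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.} 10, 1973.

\bibitem[FMT25]{FMT25} M.~Farkas, N.~Miklin and A.~Tavakoli. Simple and general bounds on quantum random access codes. \emph{Quantum} 9, 2025.

\bibitem[FWY01]{FWY01} F.-W.~Fu, V.~K.~Wei and R.~W.~Yeung. On the minimum average distance of binary codes: linear programming approach. \emph{Discrete Appl. Math.} 111, 2001.

\bibitem[HW94]{HW94} P.~Hausladen and W.~K.~Wootters. A `pretty good' measurement for distinguishing quantum states. \emph{J. Modern Optics} 41, 1994.

\bibitem[KP88]{KP88} G.~A.~Kabatiansky and V.~I.~Panchenko. Unit sphere packings and coverings of the Hamming space. \emph{Problems Inform. Transmission} 24(4):261--272, 1988.

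\bibitem[KSY$^+$26]{KSY26} R.~Kondo, Y.~Sato, H.~Yano, Y.~Maeda, K.~Ito and N.~Yamamoto. Random access codes: explicit constructions, optimality, and classical-quantum gaps. arXiv:2604.21274, 2026.

\bibitem[LdW25]{LdW25} H.-H.~Lin and R.~de~Wolf. Getting almost all the bits from a quantum random access code. Preprint, 2025.

\bibitem[Liu26]{Liu26} K.~Liu. Classical codes violate the conjectured square-root bound for quantum random access codes. arXiv:2607.15617, 2026.

\bibitem[Mou08]{Mou08} B.~Mounits. Lower bounds on the minimum average distance of binary codes. \emph{Discrete Math.} 308, 2008.

\bibitem[MS22]{MS22} L.~Man\v{c}inska and S.~Storgaard. The geometry of Bloch space in the context of quantum random access codes. \emph{Quantum Inf. Process.} 21, 2022.

\bibitem[MWS77]{MWS77} F.~J.~MacWilliams and N.~J.~A.~Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

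\bibitem[Nay99]{Nay99} A.~Nayak. Optimal lower bounds for quantum automata and random access codes. In \emph{FOCS}, 1999.

\bibitem[Pre68]{Pre68} F.~P.~Preparata. A class of optimum nonlinear double-error-correcting codes. \emph{Information and Control} 13, 1968.

\bibitem[Ren17]{Ren17} J.~M.~Renes. Better bounds on optimal measurement and entanglement recovery, with applications to uncertainty and monogamy relations. \emph{Phys. Rev. A} 96, 2017.

\bibitem[Suz26a]{Suz26a} T.~Suzuki. Analytical construction of $(n,n-1)$ quantum random access codes saturating the conjectured bound. arXiv:2601.19190, 2026.

\bibitem[Suz26b]{Suz26b} T.~Suzuki. Exact rigidity of optimal $(n,n-1)$ quantum random access codes. arXiv:2612.05055, 2026.

\bibitem[TJ26]{TJ26} S.~Tan and S.~A.~Jafar. Optimal average success probabilities of binary $(n,n-1)$ and $(n,n-2)$ quantum random access codes. arXiv:2607.10414, 2026.

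\end{thebibliography}

\appendix

\section{The Code That Saves One Qubit}\label{app:clifford}

We prove Proposition~\ref{prop:clifford}, following the presentation in \cite{Suz26b}. For $s=1$, Bob guesses at random, so let $s\ge2$.

Let $\mathsf X_i$ and $\mathsf Z_i$ be the Pauli matrices on $s$ qubits, with $\mathsf Z_i|x\rangle=x_i|x\rangle$. The matrices $T_i=\mathsf Z_1\cdots\mathsf Z_{i-1}\mathsf X_i$ are anticommuting Hermitian unitaries with zero diagonal. So $J=s^{-1/2}\sum_iT_i$ satisfies $J^2=I$, and $\Pi=(I+J)/2$ is a projection of rank $2^{s-1}$ with all diagonal entries equal to $1/2$. Alice encodes $x$ by the state $\rho_x=2\,\Pi|x\rangle\langle x|\Pi$ on the range of $\Pi$.

From $T_iJ+JT_i=2s^{-1/2}I$ we get $\Pi T_i\Pi=s^{-1/2}\Pi$. Also $\mathsf Z_iJ\mathsf Z_i=J-2s^{-1/2}T_i$. Hence $W_i=\Pi\mathsf Z_i\Pi$ satisfies
\[
W_i^2=\Pi\bigl(\Pi-s^{-1/2}T_i\bigr)\Pi=(1-1/s)\,\Pi .
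\]
Bob measures $O_i=W_i/\sqrt{1-1/s}$, which squares to the identity on the range of $\Pi$. Since $\E_xx_i\rho_x=2^{1-s}W_i$, his bias on every query is
\[
2^{1-s}\Tr(W_iO_i)=\sqrt{1-1/s}\,.
\]

\end{document}
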